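\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=1cm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\title{Repulsion and coalescence of confined magnetic skyrmions}
\author{Claude}
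\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study magnetisations of arbitrary degree $d\geqslant1$ that minimise the energy of a chiral ferromagnetic film on a bounded planar domain. At leading order the energy does not depend on the positions of the skyrmions, and we lift this degeneracy by a $\Gamma$-development. For large anisotropy we prove that minimisers split into $d$ skyrmions of degree one, which converge to the centres of an optimal packing of the domain by $d$ equal discs. This answers a question of Muratov, Simon and Slastikov. For zero anisotropy and weak chirality we compute the renormalised energy in every degree in terms of the Bergman kernel, answering a question of Monteil, Muratov, Simon and Slastikov. In this second regime repulsion can fail: on certain convex domains, arbitrarily close to a disc, all $d$ skyrmions converge to one point.
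\end{abstract}
\maketitle

\section{Introduction}

Magnetic skyrmions are localised, topologically nontrivial textures in thin ferromagnetic films. A single skyrmion is by now well understood. Much less is known about several skyrmions sharing a bounded sample. In particular, it has been an open problem whether they repel and settle at distinct points or merge into an object of higher degree.

We solve this problem in the two asymptotic regimes in which it has been posed, and the answers turn out to be different. We first recall the model and the known results.

\subsection{The micromagnetic model of a chiral film}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. The magnetisation is a map $m=(m',m_3):\Omega\to\Sp$ with $m=-e_3$ on $\partial\Omega$, which we always extend by $-e_3$ to $\R^2$. Its energy is
\begin{equation}\label{eq:E}
\E[m]=\int_\Omega|\nabla m|^2-2\kappa\,m'\cdot\nabla m_3+(Q-1)|m'|^2 .
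\end{equation}
Here $\kappa>0$ is the strength of the Dzyaloshinskii--Moriya interaction and $Q\geqslant1$ measures the anisotropy. With $J:=m\cdot(\partial_1m\times\partial_2m)$, the admissible class of degree $d$ is
\[
\A_d:=\Big\{m\in H^1(\Omega,\Sp):\ m|_{\partial\Omega}=-e_3,\ \int_\Omega J=4\pi d\Big\}.
\]
We shall use two standard facts \cite{BC,SU}. Mollification followed by projection onto $\Sp$ approximates any $m\in\A_d$ in $H^1$. Also, for every smooth $\phi:\Sp\to\R$,
\begin{equation}\label{eq:degree}
\int_\Omega\phi(m)\,J=d\int_{\Sp}\phi .
\end{equation}

Since $|\nabla m|^2\geqslant2|J|$, the Dirichlet energy on $\A_d$ is at least $8\pi d$. In the whole plane this bound is saturated by conformal maps \cite{BP}. On $\Omega$ it is approached by conformal bubbles shrinking to any $d$ points, distinct or not. The leading-order energy therefore says nothing about where the skyrmions are.

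\subsection{State of the art}
In the whole plane, existence of a degree-one minimiser goes back to Melcher \cite{Me}, and its conformal limit was analysed in \cite{DM,BMS}. Uniqueness and radial symmetry of the single skyrmion were established recently by Duan \cite{Du}, by Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, and by Li \cite{Li}. For a special potential of Bogomol'nyi type, arbitrary degrees in the plane are treated in \cite{BRS,IMRS}.

On bounded domains, Muratov, Simon and Slastikov \cite{MSS} proved that a minimiser in $\A_d$ exists for all large $Q$, provided $\kappa^2|\Omega|\geqslant\overline Cd$ with $\overline C$ universal. For simply connected $C^{1,\alpha}$ domains they also showed that, as $Q\to\infty$ along a subsequence, the energy density of minimisers converges to
\begin{equation}\label{eq:MSS}
8\pi\sum_{j=1}^kd_j\delta_{x_j},\qquad x_j\in\overline\Omega\text{ distinct},\quad d_j\geqslant 1,\quad d_1+\dots+d_k=d .
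\end{equation}
They left the following open.

\smallskip
\noindent\textbf{Question A} \cite[Sections 1 and 2.2]{MSS}. Is $k=d$ in \eqref{eq:MSS}, so that every $d_j=1$? Where are the points $x_j$?
\smallskip

The other regime is the conformal limit $Q=1$, $\kappa\to0$. For $d=1$, Monteil, Muratov, Simon and Slastikov \cite{MMSS} computed the $\Gamma$-limit of $\kappa^{-2}(\E-8\pi)$ and so located the skyrmion. Their proof uses the rigidity estimate for degree-one harmonic maps from \cite{BMS}. That estimate is false in higher degree \cite{DSW}, and its sharp replacement loses a logarithm \cite{Ru}.

\smallskip
\noindent\textbf{Question B} \cite[Section 1.1]{MMSS}. Is there a corresponding description of the conformal limit for $d\geqslant2$?

\subsection{Contributions of present work}
We answer both questions for every bounded Lipschitz domain and every $d\geqslant1$.

Our use of a $\Gamma$-development to separate conformal maps follows work on nematic liquid crystals. Di Fratta, Robbins, Slastikov and Zarnescu \cite{DRSZ} consider conformal director fields whose leading-order energy is independent of the positions of their escape points. They separate these fields by a refinement of the $\Gamma$-development of \cite{AB}. Two devices in their argument have counterparts here. The first is to keep the rescaled deviation from the leading-order state as an independent variable, so that the next-order energy is a quadratic functional. The second is to factor out a known solution, which turns an energy difference into a weighted Dirichlet integral.

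For $Q\to\infty$ we factor out the radial skyrmion $M$ by composition, writing $m=M\circ\zeta$. The excess of $\E[m]$ over the energy of $d$ free skyrmions then controls $\nabla\zeta-I$ with an exponential weight. A compactness argument shows that, after rescaling, $\zeta$ converges to a translation on each of $d$ disjoint discs. The discs are as large as $\Omega$ allows, which answers Question A (Theorem~\ref{thm:main}).

The identity used here is a calibration by null Lagrangians built from a monotone profile. That idea is due to \cite{DMSS}, where it gives uniqueness in the plane. We derive the version we need, with bounds that are uniform in our limit. Packing problems are also known to locate the spikes of scalar semilinear equations \cite{NW,GW}, by different methods.

For $Q=1$ the independent variable is the rescaled antiholomorphic derivative of $m$. We replace rigidity estimates by a linear $\bar\partial$-equation for a lift of $m$ to $\C^2$. This equation is insensitive to collisions and to bubbles on different scales. The renormalised energy is given by a minimal interpolation problem in the Bergman space, which answers Question B (Theorem~\ref{thm:conf}). Its minimisers may have multiple points (Proposition~\ref{prop:merge}).

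\subsection{Outline}
Section~\ref{sec:main} states the result for large anisotropy, and Section~\ref{sec:proof} proves it. Section~\ref{sec:conf} contains the statement and proof for $Q=1$. In Section~\ref{sec:quad} we apply the latter to quadrature domains and exhibit coalescence.

\section{Statement of main results}\label{sec:main}

In this section and the next, $\kappa>0$ and $d\geqslant1$ are fixed. We set
\[
\e:=(Q-1)^{-1/2},\qquad\sigma:=\kappa\e,
\]
and write $\E_\e$ for \eqref{eq:E}. In the variable $y=x/\e$ the energy density is $|\nabla m|^2-2\sigma m'\cdot\nabla m_3+|m'|^2$. The radial map
\begin{equation}\label{eq:M}
M(y)=\Big(-\sin\theta(r)\,\frac yr,\ -\cos\theta(r)\Big),\qquad r=|y|,
\end{equation}
is a critical point when
\begin{equation}\label{eq:ode}
\theta''+\frac{\theta'}r=\Big(1+\frac1{r^2}\Big)\sin\theta\cos\theta-\frac\sigma r\sin^2\theta .
\end{equation}
To a solution we associate the functions
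\begin{equation}\label{eq:fg}
S:=\sin\theta,\quad P:=-\theta',\quad T:=\frac Sr,\quad
f:=\frac{P^2+T^2-S^2}{2PT},\quad g:=\frac r2\,(P^2-T^2-S^2).
\end{equation}

\begin{proposition}\label{prop:profile}
There are constants $\sigma_0\in(0,1)$, $r_1\geqslant4$ and $c,C>0$ with the following property. For $0<\sigma\leqslant\sigma_0$, equation \eqref{eq:ode} has a Lipschitz solution with $\theta(0)=\pi$, $\theta(\infty)=0$, and $\theta'<0$, $|f|<1$ on $(0,\infty)$. For $r\geqslant r_1$ it satisfies
\begin{equation}\label{eq:tail}
|f|\leqslant1-c,\qquad T\leqslant P\leqslant2S,\qquad\frac{\sigma^2e^{-r}}r\leqslant S\leqslant\theta\leqslant Cre^{-r}.
\end{equation}
\end{proposition}

We fix such a solution for each $\sigma$. Then $M$ is a diffeomorphism from $\R^2\setminus\{0\}$ onto $\Sp\setminus\{\pm e_3\}$, and we may regard $f$ as a function on $\Sp$. Set
\begin{equation}\label{eq:e}
\mathsf e(\sigma):=2\int_{\Sp}f<8\pi .
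\end{equation}
Integrating identity \eqref{eq:pointwise} below with $m=M$ shows that $\mathsf e(\sigma)$ is the energy of $M$ in the plane.

\subsection{A $\Gamma$-expansion on the exponential scale}
Lemma~\ref{lem:decomp} shows that $\E_\e\geqslant d\,\mathsf e(\sigma)$ on $\A_d$. The positions of the skyrmions enter only through an exponentially small excess, so we define
\[
\G_\e[m]:=\frac\e2\log\big(\E_\e[m]-d\,\mathsf e(\sigma)\big),\qquad m\in\A_d,
\]
with $\log0=-\infty$. For $\boldsymbol x=(x_1,\dots,x_d)\in\Omega^d$, let
\[
\mathsf R(\boldsymbol x):=\min\Big\{\tfrac12|x_i-x_j|\ (i\neq j),\ \dist(x_i,\partial\Omega)\Big\},\qquad R_d:=\max_{\Omega^d}\mathsf R>0 .
\]
Thus $R_d$ is the largest radius for which $\Omega$ contains $d$ disjoint open discs.

\begin{definition}
A family $m_\e\in\A_d$ is \emph{almost-minimising} if $\E_\e[m_\e]\leqslant\inf_{\A_d}\E_\e+e^{-2R_d/\e}$.
\end{definition}

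\subsection{Main result: the case $Q\to\infty$}

\begin{theorem}\label{thm:main}
The following statements hold as $\e\to0$.
\begin{enumerate}
\item Let $m_\e\in\A_d$ satisfy $\limsup\G_\e[m_\e]\leqslant-R$ for some $R>0$. Then there are a subsequence and $\boldsymbol x\in\Omega^d$ with $\mathsf R(\boldsymbol x)\geqslant R$ such that
\begin{equation}\label{eq:conc}
|\nabla m_\e|^2\,dx\wsto8\pi\sum_{j=1}^d\delta_{x_j}.
\end{equation}
The full energy density has the same limit. Moreover, almost everywhere in $B_R(x_j)$,
\begin{equation}\label{eq:tails}
-\e\log|m_\e'|\to|x-x_j|,\qquad\frac{m_\e'}{|m_\e'|}\to-\frac{x-x_j}{|x-x_j|}.
\end{equation}
\item For every $\boldsymbol x\in\Omega^d$ with distinct entries there are $m_\e\in\A_d$ satisfying \eqref{eq:conc} and $\G_\e[m_\e]\to-\mathsf R(\boldsymbol x)$.
\item The minimal energy is
\[
\inf_{\A_d}\E_\e=d\,\mathsf e(\kappa\e)+\exp\Big(-\frac{2R_d+o(1)}\e\Big).
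\]
Every almost-minimising family, and in particular every family of minimisers, has a subsequence satisfying \eqref{eq:conc} and \eqref{eq:tails} with $R=\mathsf R(\boldsymbol x)=R_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) applies to the minimisers of \cite{MSS}. It shows that in \eqref{eq:MSS} one has $k=d$ and $d_j=1$, and that the $x_j$ are the centres of an optimal disc packing of $\Omega$. For example, a single skyrmion converges to a point farthest from the boundary. Two skyrmions in the unit disc converge to antipodal points at distance $1/2$ from the centre.
\end{remark}

\section{$\Gamma$-expansion: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The radial profile: proof of Proposition~\ref{prop:profile}}
Differentiating $g$ and using \eqref{eq:ode} gives
\begin{equation}\label{eq:g}
g'=\sigma S^2P-\tfrac12(P^2-T^2+S^2),\qquad(rg)'=rS^2(\sigma P-1).
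\end{equation}

\emph{Step 1: the shooting problem.} Let $\sigma\in[0,1]$ and $\lambda>0$. The substitution $\theta=\pi-r\eta$ turns \eqref{eq:ode} into $\eta''+3\eta'/r=N(r,\eta,\sigma)$, with $N$ smooth up to $r=0$. The contraction principle, applied to
\[
\eta(r)=\frac2\lambda+\int_0^rt^{-3}\int_0^ts^3N(s,\eta(s),\sigma)\,ds\,dt,
\]
gives a solution with $\eta'=O(r)$, locally uniformly in $(\lambda,\sigma)$. It extends to all $r>0$ and depends continuously on $(\lambda,\sigma)$ in $C^1$ on compact intervals.

While $0<\theta<\pi$, put
\[
u:=P/S,\qquad a:=u-1/r,\qquad b:=u+1/r,\qquad\tau:=\tan(\theta/2).
\]
Then $\tau'=-u\tau$. As $r\to0$ we have $r\tau\to\lambda$ and $a=O(r)$. Equation \eqref{eq:ode} reads
\[
a'+a/r=b'+b/r=(ab-1)\cos\theta+\sigma S/r .
\]
Hence $y_1:=1-a$, $y_2:=1+a$ and $y_3:=b-1$ satisfy
\begin{equation}\label{eq:y}
y_i'=c_iy_i+k_i(\theta)/r,
\end{equation}
where
\begin{align*}
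c_1&=(a+1)\cos\theta+(2\cos\theta-1)/r,&k_1&=1-2\cos\theta-\sigma\sin\theta,\\
c_2&=(a-1)\cos\theta+(2\cos\theta-1)/r,&k_2&=1-2\cos\theta+\sigma\sin\theta,\\
c_3&=(b+1)\cos\theta-(2\cos\theta+1)/r,&k_3&=-1-2\cos\theta+\sigma\sin\theta.
\end{align*}
Each $k_i$ is negative at $0$, positive at $\pi$, and has at most two zeros per period. It therefore has exactly one zero $\theta_i\in(0,\pi)$.

Let $(0,r_*)$ be the maximal interval on which all three $y_i$ are positive. On it we have $u=(y_2+y_3)/2>0$, so $\theta$ decreases. We also have $|u-1/r|<1$ and $|u-1|<1/r$. Integrating $\tau'=-u\tau$ gives, for $r<r_*$,
\begin{equation}\label{eq:tau}
\tau\geqslant\frac{\lambda e^{-r}}r,\qquad\tau\leqslant\frac{e\lambda}r\ \text{ if }r\leqslant1,\qquad\tau\leqslant e^2\lambda re^{-r}\ \text{ if }r\geqslant1 .
\end{equation}
So if $r_*<\infty$, then $0<\theta(r_*)<\pi$ and some $y_i$ vanishes at $r_*$. Multiplying \eqref{eq:y} by an integrating factor shows that $k_i(\theta)$ must be negative somewhere before $r_*$. Thus $\theta(r_*)<\theta_i$ and $y_i'(r_*)<0$.

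Call $(\lambda,\sigma)$ an \emph{overshoot} if $y_1(r_*)=0$, and an \emph{undershoot} if $y_2(r_*)=0$ or $y_3(r_*)=0$. The two cases are mutually exclusive. By the transversality just proved, both are open conditions.

\emph{Step 2: choice of $\lambda$.} By \eqref{eq:g},
\[
G(r):=\tfrac12r^2S^2(ab-1)=rg=\int_0^rsS^2(\sigma P-1)\,ds .
\]
For an overshoot, $ab>1$ at $r_*$. For an undershoot, $ab<1$ at $r_*$. If $r_*=\infty$, then $G(\infty)=0$ by \eqref{eq:tau}. So the sign of $G(r_*)$ tells us which case occurs.

For $\sigma=0$ we have $G(r_*)<0$. Hence $(1,0)$ is an undershoot, and so is $(1,\sigma)$ for small $\sigma$.

Now let $\lambda=\sigma^2$ with $\sigma>0$ small. For $r<\min(\lambda,r_*)$ we have $S\geqslant cr/\lambda$ by \eqref{eq:tau}, and $u\geqslant1/(2r)$. Therefore $\sigma P-1\geqslant c\sigma/\lambda$ there. If $r_*\leqslant\lambda$, this gives $G(r_*)>0$. Otherwise, since $S\leqslant2\tau$,
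\[
G(r_*)\geqslant c\sigma\lambda-4\int_\lambda^{r_*}s\tau^2\,ds\geqslant c\sigma\lambda-C\lambda^2|\log\lambda|>0 .
\]
So $(\sigma^2,\sigma)$ is an overshoot. By connectedness there is $\lambda\in(\sigma^2,1)$ with $r_*=\infty$. We take this solution.

\emph{Step 3: the estimates.} From \eqref{eq:fg},
\begin{equation}\label{eq:f}
1-f=\frac{r\,y_1y_2}{2u},\qquad1+f=\frac{r\,y_3(b+1)}{2u},
\end{equation}
so $|f|<1$. By \eqref{eq:tau} there is a universal $r_1\geqslant4$ such that $\cos\theta\geqslant3/4$ for $r\geqslant r_1$. In that range $3/4\leqslant u\leqslant5/4$ and $y_2\geqslant1$, and \eqref{eq:y} gives
\[
y_i'\leqslant3y_i-\frac1{2r},\qquad i=1,3 .
\]
Integrating over $[r,r+1]$ and using $y_i(r+1)>0$, we obtain $y_i(r)\geqslant c/r$. Then \eqref{eq:f} yields $|f|\leqslant1-c$. The remaining bounds in \eqref{eq:tail} follow from \eqref{eq:tau} and the bounds on $u$. \qed

\subsection{Decomposition of the energy}
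Let $m\in\A_d$, viewed as a function of $y=x/\e$. Where $m\neq\pm e_3$, define
\[
\zeta:=M^{-1}(m),\qquad\nu_1:=\zeta/|\zeta|,\qquad\nu_2:=\nu_1^\perp,\qquad X_{ik}:=\nu_i\cdot(\nabla\zeta)\nu_k,
\]
where $\nabla\zeta$ is given by the chain rule. With $P,T,f$ evaluated at $r=|\zeta|$, put
\begin{align*}
\mathcal R:={}&P^2(X_{11}-1)^2+T^2(X_{22}-1)^2-2fPT\,(X_{11}-1)(X_{22}-1)\\
&+P^2X_{12}^2+T^2X_{21}^2+2fPT\,X_{12}X_{21}.
\end{align*}
Where $m=\pm e_3$, put $\mathcal R:=0$. Proposition~\ref{prop:profile} gives $\mathcal R\geqslant0$, and
\begin{equation}\label{eq:Rlower}
\mathcal R\geqslant c\,\sigma^4|\zeta|^{-4}e^{-2|\zeta|}\,|\nabla\zeta-I|^2\qquad\text{where }r_1\leqslant|\zeta|<\infty .
\end{equation}

\begin{lemma}\label{lem:decomp}
For $\sigma\leqslant\sigma_0$ and $m\in\A_d$, we have $\E_\e[m]=d\,\mathsf e(\sigma)+\int\mathcal R\,dy$.
\end{lemma}

\begin{proof}
Define $V:\Sp\to\R^2$ by $V(M(y))=g(|y|)\,y/|y|$ and $V(\pm e_3)=0$. Its derivatives along meridians and parallels have moduli $|g'|/P$ and $|g|/S$. By \eqref{eq:fg} and \eqref{eq:g},
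\[
g'/P=\sigma S^2-P+fT,\qquad g/S=fP-T,
\]
and both are bounded. So $V$ is Lipschitz on $\Sp$ and smooth off the poles, and $V(m)\in H^1_0(\Omega/\e,\R^2)$.

Where $m\neq\pm e_3$, the chain rule gives
\begin{gather*}
|\nabla m|^2=P^2(X_{11}^2+X_{12}^2)+T^2(X_{21}^2+X_{22}^2),\qquad J=PT\det X,\\
m'\cdot\nabla m_3=S^2PX_{11},\qquad\dv V(m)=g'X_{11}+\frac gr\,X_{22}.
\end{gather*}
Expanding $\mathcal R$ and using $2fPT=P^2+T^2-S^2$, we find
\[
\mathcal R+2fJ=|\nabla m|^2+S^2-(P^2-T^2+S^2)X_{11}+(P^2-T^2-S^2)X_{22}.
\]
By \eqref{eq:fg} and \eqref{eq:g}, this is the identity
\begin{equation}\label{eq:pointwise}
|\nabla m|^2-2\sigma m'\cdot\nabla m_3+|m'|^2=2f(m)J-2\dv V(m)+\mathcal R .
\end{equation}
On $\{m=\pm e_3\}$ all terms vanish almost everywhere. Now integrate. The divergence contributes nothing. Formula \eqref{eq:degree} applies to $f$ by dominated convergence, since $f$ is bounded and continuous off the poles.
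\end{proof}

\subsection{Proof of (i): compactness and the lower bound}\label{sec:compact}
Let $\zeta_\e$ correspond to $m_\e$, and set
\[
Z_\e(x):=\e\,\zeta_\e(x/\e),\qquad\mathbb A:=\{z\in\R^2:0<|z|<R\}.
\]
For $0<\delta<R'<R$ and small $\e$, Lemma~\ref{lem:decomp} and \eqref{eq:Rlower} give
\begin{equation}\label{eq:almostiso}
\int_{\{\delta\leqslant|Z_\e|\leqslant R'\}}|\nabla Z_\e-I|^2\,dx\leqslant C\e^{-6}\exp\Big(\frac{2R'+2\G_\e[m_\e]}\e\Big)\longrightarrow0 .
\end{equation}

Let $\mathbb A\cup\{*\}$ be the one-point compactification of $\mathbb A$. We regard $Z_\e$ as a map from $\R^2$ to this compact space, assigning the value $*$ wherever $Z_\e$ is undefined or lies outside $\mathbb A$. Functions $H\in C_c^\infty(\mathbb A)$ are extended by $H(*)=0$. Each $H(Z_\e)$ is a smooth function of $m_\e$ and vanishes outside $\Omega$. By \eqref{eq:almostiso},
\begin{equation}\label{eq:chain}
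\nabla\big(H(Z_\e)\big)-(\nabla H)(Z_\e)\to0\qquad\text{in }L^2(\R^2).
\end{equation}
In particular $H(Z_\e)$ is bounded in $H^1$.

Choose countably many such functions $H_n$ that separate the points of $\mathbb A\cup\{*\}$. They embed this space homeomorphically into a countable product of intervals. By Rellich's theorem and a diagonal argument, a subsequence of $Z_\e$ converges almost everywhere to a map $Z:\R^2\to\mathbb A\cup\{*\}$. By \eqref{eq:chain} and dominated convergence, for every $H\in C_c^\infty(\mathbb A)$,
\begin{equation}\label{eq:limit}
H(Z_\e)\to H(Z)\ \text{ strongly in }H^1,\qquad\nabla\big(H(Z)\big)=(\nabla H)(Z).
\end{equation}
Each $H_n(Z)$ is therefore Lipschitz, so $Z$ has a continuous representative.

The set $U:=Z^{-1}(\mathbb A)$ is open and contained in $\overline\Omega$. Taking $H$ to agree locally with a coordinate function shows that $\nabla Z=I$ in $U$. Hence on a component $U_0$ of $U$ we have $Z(x)=x-x_0$ for some $x_0$, and $U_0\subset x_0+\mathbb A$. If a point $x\in\partial U_0$ belonged to $x_0+\mathbb A$, continuity would give $Z(x)=x-x_0\in\mathbb A$. Then $x\in U$, which is impossible. Since $\mathbb A$ is connected, $U_0=x_0+\mathbb A$.

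So $U$ is a disjoint union of finitely many punctured discs of radius $R$, with centres $x_1,\dots,x_k$. The full discs are then disjoint too. They lie in the interior of $\overline\Omega$, which is $\Omega$.

To count them, take $H\in C_c^\infty(\mathbb A)$ with $\int H=1$. By \eqref{eq:degree} and \eqref{eq:almostiso},
\begin{equation}\label{eq:count}
d=\int H(Z_\e)\det\nabla Z_\e\longrightarrow\int H(Z)=k .
\end{equation}
Thus $k=d$ and $\mathsf R(\boldsymbol x)\geqslant R$. Finally, $|m_\e'|=S(|Z_\e|/\e)$ and $m_\e'/|m_\e'|=-Z_\e/|Z_\e|$. Since $\e\log\sigma\to0$, the limits \eqref{eq:tails} follow from \eqref{eq:tail}.

\subsection{Proof of (i): concentration of the energy}
We have $|2\kappa m'\cdot\nabla m_3|\leqslant\sigma(|\nabla m|^2+\e^{-2}|m'|^2)$. Together with \eqref{eq:e}, this gives
\begin{equation}\label{eq:total}
(1-\sigma)\int|\nabla m_\e|^2+\e^{-2}|m_\e'|^2\leqslant\E_\e[m_\e]\leqslant8\pi d+o(1).
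\end{equation}
Passing to a subsequence, we may assume $|\nabla m_\e|^2dx\wsto\mu$, where $\mu$ has mass at most $8\pi d$.

Fix $j$ and $0<t<R/3$. Apply \eqref{eq:limit} to a function $H$ supported in $\{t<|z|<R\}$ and equal to $1$ on $\{2t\leqslant|z|\leqslant3t\}$. By Fubini's theorem there are $s\in(2t,3t)$ and a further subsequence such that $H(Z_\e)\to1$ uniformly on the boundary of $B:=B_s(x_j)$. Hence, for small $\e$, the trace of $m_\e$ on $\partial B$ avoids the spherical cap $\Sigma_\e:=M(B_{t/\e}(0))$.

A smooth two-form with compact support in $\Sigma_\e$ and zero integral equals $d\beta$, where $\beta=\sum_i\beta_i\,dp_i$ has coefficients compactly supported in $\Sigma_\e$. Its pull-back $\sum_id\big(\beta_i(m_\e)\big)\wedge dm_{\e,i}$ has zero integral over $B$, because $\beta_i(m_\e)\in H^1_0(B)$. Consequently there is a number $n_\e$ such that
\[
\int_B\phi(m_\e)\,J=n_\e\int_{\Sp}\phi\qquad\text{for all }\phi\in C_c^\infty(\Sigma_\e).
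\]
Repeating \eqref{eq:count} on $B$, with a test function supported in $\{0<|z|<t\}$, shows that $n_\e\to1$. Letting $\phi$ increase to $1$ on $\Sigma_\e$, we get
\[
\int_B|\nabla m_\e|^2\geqslant2\int_B|J|\geqslant2n_\e|\Sigma_\e|\longrightarrow8\pi,
\]
where $|\Sigma_\e|\to4\pi$ by \eqref{eq:tail}.

Since $t$ is arbitrary, $\mu(\{x_j\})\geqslant8\pi$ for every $j$. This exhausts the mass of $\mu$ and proves \eqref{eq:conc}. By \eqref{eq:total}, the other two terms of the energy density tend to zero in $L^1$.

\subsection{Proof of (ii) and (iii): recovery families and minimisers}
Let $R=\mathsf R(\boldsymbol x)$ and $L=R/\e$. In each disc $B_R(x_j)$, define $m_\e$ by \eqref{eq:M} with $y=(x-x_j)/\e$ and with $\theta(r)$ replaced by $\min(1,L-r)\,\theta(r)$. Elsewhere put $m_\e=-e_3$. Then $m_\e\in\A_d$, and $\mathcal R=0$ outside the $d$ annuli $L-1<r<L$. On these annuli, \eqref{eq:tail} gives
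\[
\mathcal R\leqslant4\big(|\nabla_ym_\e|^2+P^2+T^2\big)\leqslant CL^2e^{-2L}.
\]
By Lemma~\ref{lem:decomp}, $\E_\e[m_\e]-d\,\mathsf e(\sigma)\leqslant CdL^3e^{-2L}$. Hence $\limsup\G_\e[m_\e]\leqslant-R$.

Since $Z_\e=x-x_j$ on $B_{R-\e}(x_j)\setminus\{x_j\}$, the points supplied by (i) are the given ones. So \eqref{eq:conc} holds. If $\liminf\G_\e[m_\e]<-R$, then (i) would give $\mathsf R(\boldsymbol x)>R$, which is false. This proves (ii).

Applying (ii) to a maximiser of $\mathsf R$ gives $\limsup_{\e\to0}\inf_{\A_d}\G_\e\leqslant-R_d$. The reverse inequality for the lower limit follows from (i), because $\mathsf R\leqslant R_d$. This is the energy expansion. It implies that almost-minimising families satisfy the hypothesis of (i) with $R=R_d$, which completes the proof of (iii). \qed

\section{The case $Q=1$ and the conformal limit}\label{sec:conf}

We now let $Q=1$ and $\kappa\to0$, and we allow any $d\geqslant0$. Identify $\R^2$ with $\C$. Introduce the stereographic coordinate $w$ and the weight $\rho$ by
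\[
w:=-\frac{m_1-im_2}{1-m_3},\qquad\rho:=\frac{1-m_3}2=\frac1{1+|w|^2}.
\]
Then $|\nabla m|^2=8\rho^2(|w_z|^2+|w_{\bar z}|^2)$ and $J=4\rho^2(|w_z|^2-|w_{\bar z}|^2)$. The rescaled deviation from conformality is the function $F=F[m]$ defined by
\[
\overline F:=-\frac4\kappa\,\rho\,w_{\bar z},
\]
with $F=0$ on $\{m=e_3\}$. Direct differentiation gives
\begin{equation}\label{eq:bog}
|\nabla m|^2=2J+\kappa^2|F|^2,\qquad m'\cdot\nabla m_3=\kappa\rho\Re F-\tfrac12\dv\big((1-m_3)m'\big).
\end{equation}
These are identities of Bogomol'nyi type; compare \cite{DM,BRS}. On $\A_d$ they yield
\begin{equation}\label{eq:Gk}
\G^\kappa[m]:=\frac{\E[m]-8\pi d}{\kappa^2}=\int_\Omega|F|^2-2\rho\Re F .
\end{equation}

Let $A^2$ be the Bergman space of holomorphic functions in $L^2(\Omega)$. Let $\mathcal D_d$ be the set of measures $D=\delta_{z_1}+\dots+\delta_{z_d}$ with $z_j\in\overline\Omega$, repetitions allowed. For $D\in\mathcal D_d$, let $I_D$ be the space of $h\in A^2$ that vanish at each $z\in\Omega$ to order at least $D(\{z\})$. Write $\Pi_D$ for the orthogonal projection onto the finite-dimensional space $A^2\ominus I_D$. We define
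\[
\mathcal H[F]:=\int_\Omega|F|^2-2\Re F,\qquad W(D):=-\|\Pi_D1\|_{L^2}^2,\qquad W_d:=\inf_{\mathcal D_d}W .
\]
Since $1-\Pi_D1\in I_D$, completing the square gives
\begin{equation}\label{eq:square}
\mathcal H[F]=\|F-\Pi_D1\|_{L^2}^2+W(D)\qquad\text{whenever }F\perp I_D .
\end{equation}

\begin{theorem}\label{thm:conf}
The following statements hold as $\kappa\to0$.
\begin{enumerate}
\item Let $m_\kappa\in\A_d$ satisfy $\G^\kappa[m_\kappa]\leqslant C$. Then there are a subsequence, $D\in\mathcal D_d$ and $F\in L^2(\Omega)$ with $F\perp I_D$, such that
\begin{equation}\label{eq:conv}
|\nabla m_\kappa|^2dx\wsto8\pi D,\qquad F[m_\kappa]\rightharpoonup F\ \text{ in }L^2(\Omega),
\end{equation}
and $\liminf\G^\kappa[m_\kappa]\geqslant\mathcal H[F]$.
\item For every $D\in\mathcal D_d$ and $F\perp I_D$ there are $m_\kappa\in\A_d$ satisfying \eqref{eq:conv} and $\G^\kappa[m_\kappa]\to\mathcal H[F]$.
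\item The infimum $W_d$ is attained, and
\[
\inf_{\A_d}\E=8\pi d+\kappa^2W_d+o(\kappa^2).
\]
If $\G^\kappa[m_\kappa]\to W_d$, then any limit $D$ in \textup{(i)} minimises $W$, and $F[m_\kappa]\to\Pi_D1$ strongly in $L^2(\Omega)$ along the corresponding subsequence.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $K$ be the Bergman kernel of $\Omega$. For distinct $z_j\in\Omega$,
\[
W(D)=-\sum_{i,j}(\mathbf K^{-1})_{ij},\qquad\mathbf K:=\big(K(z_i,z_j)\big)_{i,j}.
\]
For $d=1$ and the disc of radius $\ell$, this is $-\pi(\ell^2-|z_1|^2)^2/\ell^2$, in agreement with \cite[Section 2.3.1]{MMSS}.
\end{remark}

The proof relies on a holomorphic section of the line bundle that $m$ pulls back from $\Sp=\mathbb{CP}^1$. Such sections are classical in the theory of harmonic maps \cite{EW}. We use them here for maps that satisfy no equation. Let $\mathcal C\phi:=\phi*(\pi z)^{-1}$ denote the Cauchy transform.

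\begin{lemma}\label{lem:lift}
Let $m:\C\to\Sp$ be smooth, equal to $-e_3$ outside a compact set, and of degree $d\geqslant0$. Then there are a smooth map $\Psi=(\psi_1,\psi_2):\C\to\C^2\setminus\{0\}$ with $w=\psi_2/\psi_1$, and a monic polynomial $q$ of degree $d$, such that
\begin{gather}
|\db\Psi|=\frac\kappa4|F||\Psi|,\qquad\db\psi_2=-\frac\kappa4\overline F\psi_1,\label{eq:dbar}\\
\log|\Psi|=\frac1{4\pi}\log|\cdot|*J,\qquad\Psi=(q,0)+\mathcal C(\db\Psi).\label{eq:rep}
\end{gather}
\end{lemma}

\begin{proof}
Since $\C$ is contractible, $m$ has a smooth Hopf lift $\xi:\C\to\mathbb S^3\subset\C^2$ with $w=\xi_2/\xi_1$. Solve $\db v=\db\xi\cdot\overline\xi$ on $\C$ and set $\Psi:=e^{-v}\xi$. Then $\db\Psi\cdot\overline\Psi=0$. Where $w$ is finite we have $\Psi=\psi_1(1,w)$, so this means
\[
\db\psi_1=-\rho\,\overline w\,w_{\bar z}\,\psi_1,\qquad\db\psi_2=\rho\,w_{\bar z}\,\psi_1 .
\]
These equations give \eqref{eq:dbar}. Since $\log|\Psi|^2=\log|\psi_1|^2-\log\rho$, they also give
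\[
\Delta\log|\Psi|^2=4\Re\,\partial_z\big(\rho\,(w\,\overline{w_z}-\overline w\,w_{\bar z})\big)=J .
\]
Near points where $m=e_3$, the same computation applies with $1/w$ in place of $w$. It shows that $\Delta\log|\Psi|^2=J$ everywhere and that \eqref{eq:dbar} holds almost everywhere.

The two sides of the first identity in \eqref{eq:rep} therefore differ by a harmonic function. We remove it by multiplying $\Psi$ by the exponential of an entire function, which preserves \eqref{eq:dbar}. Now, for large $|z|$, we have $\psi_2=0$, $\psi_1$ is holomorphic, and $|\psi_1|/|z|^d\to1$. After multiplication by a constant phase, $\psi_1=z^d+O(|z|^{d-1})$. The map $\Psi-\mathcal C(\db\Psi)$ is entire, and Liouville's theorem gives the second identity in \eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
(i) By \eqref{eq:Gk}, $F_\kappa:=F[m_\kappa]$ is bounded in $L^2$. By \eqref{eq:bog}, the Jacobians $J_\kappa$ are bounded in $L^1$.

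For fixed $\kappa$, the map $m\mapsto F[m]$ is continuous from $H^1$ to $L^2$. Indeed, $|F|\leqslant C|\nabla m|/\kappa$, and $F$ depends continuously on $(m,\nabla m)$ off $\{m=e_3\}$, where $\nabla m=0$ almost everywhere. We may therefore replace $m_\kappa$ by a smooth map of degree $d$, equal to $-e_3$ outside the $\kappa$-neighbourhood of $\Omega$, while changing $m_\kappa$ in $H^1$ and $F_\kappa$ in $L^2$ by $o(1)$. Along a subsequence, $F_\kappa\rightharpoonup F$, and $F=0$ outside $\Omega$.

Let $\Psi_\kappa$ and $q_\kappa$ be given by Lemma~\ref{lem:lift}, and fix a disc $B\supset\overline\Omega$. By the Hardy--Littlewood--Sobolev inequality, $\mathcal C$ maps $L^{4/3}$ to $L^4$. So \eqref{eq:dbar} and \eqref{eq:rep} give
\[
\|\Psi_\kappa-(q_\kappa,0)\|_{L^4(B)}\leqslant C\kappa\|F_\kappa\|_{L^2}\|\Psi_\kappa\|_{L^4(B)} .
\]
For small $\kappa$ this implies
\begin{equation}\label{eq:close}
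\|\Psi_\kappa-(q_\kappa,0)\|_{L^4(B)}\leqslant C\kappa\|q_\kappa\|_{L^4(B)} .
\end{equation}

By \eqref{eq:rep}, $\log|\Psi_\kappa|$ is bounded in $L^2(B)$. If the norms of $q_\kappa$ were unbounded, then by \eqref{eq:close} a subsequence of $\Psi_\kappa/\|q_\kappa\|_{L^4(B)}$ would converge almost everywhere to a nonzero polynomial map. Then $|\Psi_\kappa|\to\infty$ almost everywhere, contradicting Fatou's lemma. Hence, along a subsequence, $q_\kappa\to q$ with $q$ monic of degree $d$, and $\Psi_\kappa\to(q,0)$ in $L^4(B)$ and almost everywhere.

This has two consequences. First, $w_\kappa\to0$ and $\rho_\kappa\to1$ almost everywhere, so \eqref{eq:Gk} gives $\liminf\G^\kappa[m_\kappa]\geqslant\mathcal H[F]$. Second, $\log|\Psi_\kappa|\to\log|q|$ in $L^1(B)$. Therefore $J_\kappa\wsto2\Delta\log|q|=4\pi D$, where $D$ counts the zeros of $q$ in $B$. The $J_\kappa$ have integral $4\pi d$ and their supports shrink to $\overline\Omega$, so $D\in\mathcal D_d$. With \eqref{eq:bog}, this proves \eqref{eq:conv}.

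It remains to show that $F\perp I_D$. Fix $z\notin\overline\Omega$. For small $\kappa$ the component $\psi_{\kappa,2}$ vanishes near $z$, so $\mathcal C(\overline F_\kappa\psi_{\kappa,1})(z)=0$ by \eqref{eq:dbar} and \eqref{eq:rep}. In the limit, $v:=\mathcal C(\overline Fq)$ vanishes outside $\overline\Omega$. Since $v\in H^1_{\rm loc}(\C)$ and $\Omega$ is Lipschitz, $v\in H^1_0(\Omega)$. Hence
\begin{equation}\label{eq:orth}
\int_\Omega\overline Fq\,h=\int_\Omega h\,\db v=0\qquad\text{for all }h\in A^2 .
\end{equation}

Write $q=q_{\rm in}q_{\rm bd}$, where the zeros of $q_{\rm in}$ lie in $\Omega$ and those of $q_{\rm bd}$ lie on $\partial\Omega$. Move each zero of $q_{\rm bd}$ a distance $1/n$ along the axis of an exterior cone, and call the resulting polynomial $p_n$. Then $q_{\rm bd}/p_n\to1$ boundedly in $\Omega$. Given $h\in I_D$, apply \eqref{eq:orth} to $h/(q_{\rm in}p_n)\in A^2$ and let $n\to\infty$. This gives $\int_\Omega\overline Fh=0$.

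\smallskip
(ii) Moving the boundary points of $D$ slightly into $\Omega$ only makes $I_D$ smaller. By a diagonal argument we may thus assume $D=\sum_jd_j\delta_{z_j}$, with distinct $z_j\in\Omega$. Take $\chi_j\in C_c^\infty(\Omega)$ with disjoint supports and equal to $1$ near $z_j$. Consider the functions
\[
w_0=\varphi+\sum_j\sum_{k=1}^{d_j}\frac{c_{jk}\,\chi_j}{(z-z_j)^k},\qquad\varphi\in C_c^\infty(\Omega),\quad c_{jk}\in\C .
\]
The pointwise derivative $\db w_0$ belongs to $C_c^\infty(\Omega)$. By Weyl's lemma and Cauchy's formula, a function $h\in L^2(\Omega)$ satisfies $\int h\,\db w_0=0$ for all such $w_0$ exactly when $h\in I_D$. So the functions $-4\,\overline{\db w_0}$ are dense in $I_D^\perp$, and they remain dense if we require every $c_{jd_j}\neq0$. By another diagonal argument, it suffices to treat $F$ of this form.

Let $m_\kappa$ have stereographic coordinate $\kappa w_0$. This map is smooth. It equals $e_3$ only at the points $z_j$, with local degree $d_j$, so $m_\kappa\in\A_d$. Away from these points, $m_\kappa\to-e_3$ in $C^1$. Hence $J_\kappa\wsto4\pi D$, and $F[m_\kappa]=\rho_\kappa F\to F$ strongly in $L^2$. The claim follows from \eqref{eq:bog} and \eqref{eq:Gk}.

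\smallskip
(iii) By (ii) with $F=\Pi_D1$, we have $\limsup_{\kappa\to0}\inf_{\A_d}\G^\kappa\leqslant W_d$. Now apply (i) to any family with $\G^\kappa[m_\kappa]-\inf_{\A_d}\G^\kappa\to0$. By \eqref{eq:square}, along the subsequence,
\[
W_d\geqslant\liminf\G^\kappa[m_\kappa]\geqslant\|F-\Pi_D1\|^2_{L^2}+W(D)\geqslant W_d .
\]
This proves the expansion, and shows that $W(D)=W_d$ and $F=\Pi_D1$. Finally, \eqref{eq:Gk} gives $\|F_\kappa\|_{L^2}\to\|F\|_{L^2}$, so the convergence is strong.
\end{proof}

\section{Applications to quadrature domains}\label{sec:quad}

We keep $Q=1$. Recall from \cite{AS} that $\Omega$ is a \emph{quadrature domain of order at most $d$} if there are points $z_j\in\Omega$, integers $d_j\geqslant1$ with $\sum_jd_j\leqslant d$, and constants $c_{jk}$ such that
\begin{equation}\label{eq:quad}
\int_\Omega h=\sum_j\sum_{k<d_j}c_{jk}\,h^{(k)}(z_j)\qquad\text{for all }h\in A^2 .
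\end{equation}
For $D=\sum_jd_j\delta_{z_j}$, such a formula holds exactly when $1\perp I_D$, that is, when $W(D)=-|\Omega|$. Hence $W_d\geqslant-|\Omega|$, with equality exactly for quadrature domains of order at most $d$.

\begin{proposition}\label{prop:interior}
Let $d\geqslant1$, and suppose that $\Omega$ is not a quadrature domain of order at most $d-1$. Then $W_d<W_{d-1}$, and every minimiser of $W$ in $\mathcal D_d$ is supported in $\Omega$. Moreover, for small $\kappa$, the energy has a minimiser in $\A_d$.
\end{proposition}

\begin{proof}
Let $D'$ minimise $W$ in $\mathcal D_{d-1}$. The projection $h=1-\Pi_{D'}1$ of $1$ onto $I_{D'}$ is nonzero. Choose $z\in\Omega$ with $h(z)\neq0$, and put $D=D'+\delta_z$. Then $I_D\subset I_{D'}$ and $h\notin I_D$, so $W(D)<W(D')$. Boundary points do not affect $I_D$, so a measure in $\mathcal D_d$ that charges $\partial\Omega$ has $W\geqslant W_{d-1}$ and cannot be a minimiser.

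The last claim follows by the argument of Brezis and Coron \cite{BC}. Since $\E\geqslant\frac12\|\nabla m\|^2_{L^2}-2\kappa^2|\Omega|$, a minimising sequence has a weak limit $m$, of some degree $k$. The integrals of $|\nabla m|^2\mp2J=|\partial_1m\pm m\times\partial_2m|^2$ are weakly lower semicontinuous, and the chiral term is weakly continuous. Therefore
\[
\E[m]+8\pi|d-k|\leqslant\inf_{\A_d}\E=8\pi d+\kappa^2W_d+o(\kappa^2).
\]
For small $\kappa$ this excludes $k<0$, because $\E[m]\geqslant-2\kappa^2|\Omega|$. It excludes $k>d$, because $\E[m]\geqslant8\pi k-\kappa^2|\Omega|$ by \eqref{eq:Gk}. It excludes $0\leqslant k<d$ by Theorem~\ref{thm:conf} in degree $k$, because $W_k\geqslant W_{d-1}>W_d$. So $k=d$, and $m$ is a minimiser.
\end{proof}

\begin{proposition}\label{prop:merge}
Let $d\geqslant2$ and $0<t<1/d$. Let $\Omega$ be the image of the unit disc under $\Phi(\xi)=\xi+t\xi^d$. Then for small $\kappa$ minimisers $m_\kappa\in\A_d$ exist, and as $\kappa\to0$ they satisfy
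\[
|\nabla m_\kappa|^2dx\wsto8\pi d\,\delta_0,\qquad\E[m_\kappa]=8\pi d-\pi(1+dt^2)\kappa^2+o(\kappa^2).
\]
\end{proposition}

\begin{proof}
Since $\Re\Phi'>0$ on the closed disc, $\Phi$ is injective there and $\partial\Omega$ is analytic. For $h\in A^2$, write $(h\circ\Phi)\Phi'=\sum_n\gamma_n\xi^n$. Then
\[
\int_\Omega h=\int_{|\xi|<1}(h\circ\Phi)\,\Phi'\,\overline{\Phi'}=\pi\gamma_0+\pi t\,\gamma_{d-1}=\pi(1+dt^2)\,h(0)+\frac{\pi t}{(d-1)!}\,h^{(d-1)}(0).
\]
The right-hand side of \eqref{eq:quad} is determined by its values on polynomials. So every formula \eqref{eq:quad} for $\Omega$ has a node at $0$ of multiplicity at least $d$. Hence $\Omega$ is not a quadrature domain of order at most $d-1$. Moreover, $d\,\delta_0$ is the only minimiser of $W$ in $\mathcal D_d$, with value $-|\Omega|=-\pi(1+dt^2)$. The conclusion follows from Proposition~\ref{prop:interior} and Theorem~\ref{thm:conf}.
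\end{proof}

For $t\leqslant d^{-2}$ these domains are convex, and they converge to the unit disc as $t\to0$. On the same domains, Theorem~\ref{thm:main} places the $d$ skyrmions at distinct points as $Q\to\infty$. The splitting in Question A is therefore a consequence of the anisotropy, and it can fail without it.

\begin{remark}
Theorem~\ref{thm:conf} leaves two finer points open. It does not describe the bubbles inside a multiple point of $D$. It also does not locate the surplus skyrmions when $\Omega$ is a quadrature domain of order less than $d$. For instance, in a disc every $D$ that charges the centre is a minimiser of $W$.
\end{remark}

\end{document}
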